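# Outliers of deformed inhomogeneous random matrices under a second-moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hermitian matrix with independent centered entries and asymptotically unit row variances. Assume only a Lindeberg condition at scale $o(1/\sqrt{\log N})$. We show that the extreme eigenvalues of $H+A$ are obtained by applying the BBP map to the eigenvalues of $A+T$, where $T$ is the centered matrix of large entries of $H$. The deformation $A$ may have growing rank and arbitrary norm. For fixed spikes, the BBP law of large numbers therefore holds if and only if $\|T\|\le 1+o_{\mathbb P}(1)$. This contains both cases of a theorem of Geng, He, Liu and Zou. It also gives a necessary and sufficient tail condition for i.i.d. weights down to degree $\log^2N$, and the exact sparsity threshold for Weibull tails.

## 1. Introduction

Let $H=(h_{ij})$ be an $N\times N$ real symmetric or complex Hermitian matrix whose entries $h_{ij}$, $i\le j$, are independent and centered. Put $s_{ij}=\mathbb E|h_{ij}|^2$. Let $A$ be deterministic and Hermitian, and let $X=H+A$. All objects depend on $N$, and limits are taken as $N\to\infty$. Eigenvalues are listed as $\lambda_1\ge\lambda_2\ge\cdots$. Set

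$$\rho(\theta)=\theta+\theta^{-1}\quad(\theta\ge1),\qquad \rho(\theta)=2\quad(\theta\le 1).$$

We say that $A$ has *fixed spikes* if its nonzero eigenvalues, with multiplicities, do not depend on $N$. The BBP law of large numbers is the statement

$$\lambda_j(\pm X)-\rho(\lambda_j(\pm A))\to0\quad\text{for each fixed } j. \tag{BBP}$$

In the *profile model*, $h_{ij}=\sigma_{ij}W_{ij}$, where $\sigma_{ij}=\sigma_{ji}\ge0$, $\sum_j\sigma_{ij}^2=1$, $\mathbb E|W_{ij}|^2=1$ for $i\ne j$, and $\mathbb EW_{ii}^2\le2$. We write

$$\sigma_*=\max_{i,j}\sigma_{ij},\qquad F(t)=\sup_{N,i,j}\mathbb P(|W_{ij}|>t).$$

### 1.1 Previous results

Geng, He, Liu and Zou [GHLZ, Theorem 1.3], building on [Au, ASTY], prove (BBP) in the profile model with fixed spikes under either of two conditions.

- **(FM$_p$)** For some $p\ge4$, the variables $|W_{ij}|^p$ are uniformly integrable and $N\sigma_*^{p-2}=O(1)$. Convergence is in probability.
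- **(SW$_\alpha$)** For some $0<\alpha\le2$ and $K$, we have $\mathbb E\exp(|W_{ij}/K|^\alpha)\le2$ and $\sigma_*(\log N)^{1/\alpha}\to0$. Convergence is almost sure.

Other work goes further in particular directions.

*Growing rank.* Mean-field models are treated in [Hu]. The results of Bandeira, Cipolloni, Schröder and van Handel [BCSvH], with [BrvH], give the top eigenvalue and eigenvector for rank $o(\sigma_*^{-2})$. They apply to Gaussian entries with $\sigma_*(\log N)^{3/2}\to0$ and to entries bounded by $o((\log N)^{-2})$. Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] recently reached the optimal scale $(\log N)^{-1/2}$ in norm upper bounds for general Gaussian matrices, and announced non-Gaussian extensions.

*Heavy tails.* Biroli, Bouchaud and Potters [BBP07] argued that large entries act as spikes. Augeri [Aug] used this mechanism for large deviations of Wigner matrices. Diaconu [D] treated deformed heavy-tailed Wigner matrices. Han [Ha] found the outliers of weighted regular graphs of degree $N^\mu$ with a critical power tail. He also treated randomly diluted matrices of degree above $(\log N)^{\log\log N}$, and noted that his technique does not seem to reach polylogarithmic degree.

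### 1.2 New results

We use three assumptions.

**(V)** $\max_i|\sum_js_{ij}-1|\to0$.

**(L)** There is $\tau=\tau_N>0$ with $\tau\sqrt{\log N}\to0$ and
$$\eta:=\max_i\sum_j\mathbb E\big[|h_{ij}|^2;\,|h_{ij}|>\tau\big]\to0 .$$

**(A)** $\max_i\sum_js_{ij}\,\varphi(A)_{jj}\to0$, where $\varphi(x)=x^2/(1+x^2)$.

In the profile model, (V) and (L) hold as soon as the *squares* $|W_{ij}|^2$ are uniformly integrable and $\sigma_*\sqrt{\log N}\to0$. Any $\tau$ with $\sigma_*\ll\tau\ll(\log N)^{-1/2}$ works. Condition (A) holds if $\operatorname{rank}(A)\max s_{ij}\to0$. It also holds if the projection onto the range of $A$ has diagonal entries uniformly $o(1)$. It places no restriction on $\|A\|$.

Define
$$H^>=\big(h_{ij}\mathbf 1_{\{|h_{ij}|>\tau\}}\big),\qquad T=H^>-\mathbb EH^> .$$

Events are *overwhelming* if their complements have probability $O(N^{-n})$ for every $n$. We write $Y_N\to0$ *w.o.p.* if $\{|Y_N|\le\delta\}$ is overwhelming for each $\delta>0$. This implies almost sure convergence.

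**Theorem 1.** *Assume (V), (L) and (A), and put $D=A+T$.*

*(a) For every sequence $k_N=o(N)$,*
$$\max_{j\le k_N}\big|\lambda_j(X)-\rho(\lambda_j(D))\big|\to0\quad\text{w.o.p.}$$

*(b) There is a random orthogonal projection $P$ such that, for each $\delta>0$,*
$$\|(D-\theta)Px\|+\|D(1-P)x\|+\big|\|Px\|^2-(1-\theta^{-2})\big|\to0\quad\text{w.o.p.},$$
*uniformly over all unit eigenvectors $x$ of $X$ with eigenvalue $\rho(\theta)$, $\theta\ge1+\delta$.*

The lower edge follows by changing signs. In particular, $\|H\|-\rho(\|T\|)\to0$ w.o.p. The errors are additive even when $\|T\|\to\infty$, and no separation between spikes is needed.

**Theorem 2.** *Assume (V) and (L), and let $A$ have fixed spikes. Let $\theta_1\ge\theta_2\ge\cdots$ be the merged list of the eigenvalues of $A$ and of $T$. Then $\lambda_j(X)-\rho(\theta_j)\to0$ in probability for each fixed $j$. Moreover, the following are equivalent:*

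1. *(BBP) holds in probability;*
2. *$\|H\|\to2$ in probability;*
3. *$\|T\|\le1+o_{\mathbb P}(1)$.*

To make the criterion explicit, put, for $0<\alpha<2$,
$$\kappa_\alpha=\sup\Big\{\|Y\|:\ Y\text{ a finite Hermitian matrix},\ \sum_{i\le j}|y_{ij}|^\alpha\le1\Big\}.$$
Related constants occur in [Aug, GHN]. For $\alpha\le1$, the triangle inequality gives $\kappa_\alpha=1$. For $\alpha>1$ we have $1<\kappa_\alpha\le\sqrt2$. The upper bound comes from the Hilbert–Schmidt norm, and the lower bound from a $2\times2$ matrix with small equal diagonal entries.

**Theorem 3.** *Consider the profile model. In (ii) and (iii), $A$ has fixed spikes and convergence is in probability.*

*(i) If $F(t)=o(t^{-p})$ and $N\sigma_*^{p-2}=O(1)$ for some $p\ge4$, in particular under (FM$_p$), then $\|T\|\to0$ in probability. Under (SW$_\alpha$), $\|T\|\to0$ w.o.p. Hence, in these modes of convergence, Theorem 1 holds with $D$ replaced by $A$, for every $A$ satisfying (A).*

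*(ii) Let $W_{ij}$, $i\le j$, be i.i.d. copies of a fixed real variable $\xi$ with mean $0$ and variance $1$. Suppose $d_N>0$, $d_{N+1}/d_N\to1$, and $d_N/\log^2N$ is eventually nondecreasing. If*
$$Nd_N\,\mathbb P\big(|\xi|>(1+\varepsilon)\sqrt{d_N}\big)\to0\quad\text{for every }\varepsilon>0, \tag{1}$$
*then (BBP) holds for every profile with $\sigma_*^2\le(1+o(1))/d_N$. If (1) fails, then (BBP) fails whenever $(\sigma_{ij}^2)$ is the normalized adjacency matrix of a regular graph of degree $(1+o(1))d_N$.*

*(iii) Let $0<\alpha<2$ and $F(t)\le\exp(-(1+o(1))(t/K)^\alpha)$. Put $b=\limsup K\sigma_*(\log N)^{1/\alpha}$. Then (BBP) holds if $b\le1/\kappa_\alpha$. This constant is optimal. For i.i.d. symmetric real entries attaining the tail bound, and for each $b>0$, there is a profile with that value of $b$ for which $\|H\|\to\rho(\kappa_\alpha b)$.*

Part (i) contains the theorem of [GHLZ]. It extends that theorem to rank $o(\sigma_*^{-2})$, to unbounded spikes and to eigenvectors.

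For $d_N=N$, condition (1) is the classical $t^4\mathbb P(|\xi|>t)\to0$. For Laplace weights on any regular graph of degree $\sim C\log^2N$, it says that (BBP) holds exactly when $C\ge1/2$. Part (iii), with $\alpha>1$ and $1/\kappa_\alpha<b<1$, shows that the exponent in $\log^2N$ cannot be lowered in (ii).

The scale in (L) is optimal. By [ASTY, Theorem 1.3], for every $C>0$, Rademacher weights on suitable regular graphs of degree $d\sim C\log N$ give $\liminf\|H\|>2$ almost surely. Yet $T=0$ there for $\tau=d^{-1/2}$. We make no claim about degrees of order $\log N$; see [TY] for random dilution in that regime.

Condition (A) is also sharp.

**Proposition 4.** *Assume (V) and $|h_{ij}|\le\tau=o(1/\sqrt{\log N})$. Let $A=\theta P$, where $\theta>1$ is fixed and $P\neq0$ is a deterministic orthogonal projection. Then $\lambda_1(X)\to\rho(\theta)$ in probability if and only if (A) holds.*

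**Method.** We condition on the large entries, as in [Ha], and treat $T$ as part of the deformation. Under (L), $T$ need not be close to a matrix of bounded rank, so an isotropic law for individual vectors does not suffice. We prove one in operator norm on large subspaces. For this we adapt the creation-operator argument of [BKNPW], including the estimate behind their Proposition 1.3, from Gaussian variables to arbitrary bounded independent entries. We then show that adding $T$ preserves a form of (A), however large $\|T\|$ is.

## 2. An isotropic law on large subspaces

Let $m_t$ be the $t$-th moment of the semicircle law on $[-2,2]$, and let $\mathbf e_i$ be the coordinate vectors.

**Proposition 5.** *Let $B$ be Hermitian with independent centered entries $b_{ij}$, $i\le j$, satisfying $|b_{ij}|\le\tau$. Put $r_{ij}=\mathbb E|b_{ij}|^2$. Let $P$ be a deterministic orthogonal projection, and set*
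$$\sigma^2=\max_i\sum_jr_{ij},\qquad \varepsilon=\max_i\Big|\sum_jr_{ij}-1\Big|,\qquad\gamma=\max_i\sum_jr_{ij}P_{jj}.$$
*For all integers $q\ge1$,*
$$\mathbb E\operatorname{Tr}B^{2q}\le N(2\sigma+6\tau\sqrt q)^{2q}. \tag{2}$$
*If $\zeta:=\varepsilon+\sqrt\gamma+\tau\sqrt q\le1$, then for all integers $t\ge1$,*
$$\mathbb E\operatorname{Tr}\big[P(B^t-m_t)P\big]^{2q}\le N(C_t\zeta)^{2q}, \tag{3}$$
*where $C_t$ depends only on $t$.*

*Proof.* **Step 1: decomposition.** Write $B=\sum_eZ_e$, where $e=\{i,j\}$ runs over unordered pairs, loops included, and $Z_e$ retains only the entries at $e$. Let $\mathcal H$ be the space of square-integrable $\mathbb C^N$-valued functions of the entries, with $\langle f,g\rangle=\mathbb Ef^*g$. Random matrices act on $\mathcal H$ by multiplication.

Let $E_e$ be integration over the variable at $e$, and let $\Delta_e=1-E_e$. These are commuting orthogonal projections. They give the Hoeffding decomposition $\mathcal H=\bigoplus_S\mathcal H_S$, where $\mathcal H_S$ is the range of $\prod_{e\in S}\Delta_e\prod_{e\notin S}E_e$. Call $|S|$ the *level*. Let $\mathcal H_{\le p}$ be the sum of the levels up to $p$, and write $\|\cdot\|_{(p)}$ for the norm of an operator restricted to it. Then
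$$\sum_e\|\Delta_ef\|^2\le p\|f\|^2\qquad(f\in\mathcal H_{\le p}). \tag{4}$$

The operator $Z_e$ commutes with $E_{e'}$ for $e'\ne e$, and $E_eZ_eE_e=0$. Hence
$$B=\ell+\ell^*+\ell_0,\qquad \ell=\sum_eZ_eE_e,\qquad\ell_0=\sum_e\Delta_eZ_e\Delta_e .$$
Here $\ell$ raises the level by one and $\ell^*$ lowers it by one. Deterministic matrices and $\ell_0$ preserve each $\mathcal H_S$. On $\mathcal H_S$, the operator $\ell_0$ is the compression of $\sum_{e\in S}Z_e$, a matrix of Hilbert–Schmidt norm at most $\tau\sqrt{2|S|}$. Thus
$$\|\ell_0\|_{(p)}\le\tau\sqrt{2p}. \tag{5}$$

**Step 2: the main estimate.** We claim that for every deterministic matrix $M$ and every $f\in\mathcal H_{\le p}$,
$$\big|\langle\ell f,M\ell f\rangle-\langle f,\mathbb E[BMB]f\rangle\big|\le5\tau^2p\,\|M\|\,\|f\|^2. \tag{6}$$
Normalize $\|M\|=\|f\|=1$ and expand $\langle\ell f,M\ell f\rangle$ as a sum over pairs $e,e'$.

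Put $C_e=\mathbb E[Z_eMZ_e]$, so that $\|C_e\|\le\tau^2$ and $\sum_eC_e=\mathbb E[BMB]$. The terms with $e=e'$ sum to
$$\sum_e\langle E_ef,C_eE_ef\rangle=\langle f,\mathbb E[BMB]f\rangle-\sum_e\langle\Delta_ef,C_e\Delta_ef\rangle .$$
By (4), the last sum has modulus at most $\tau^2p$.

For the other terms, let $a_{ij}=b_{ij}E_{\{i,j\}}$ act on scalar functions, so that $(\ell f)_i=\sum_ja_{ij}f_j$. If $\{i,j\}\ne\{k,l\}$, then $a_{ij}^*$ and $a_{kl}$ act on different variables and commute. The terms with $e\ne e'$ therefore sum to
$$\sum_{\{i,j\}\ne\{k,l\}}M_{ik}\langle a_{ij}f_j,a_{kl}f_l\rangle=\sum_{\{i,j\}\ne\{k,l\}}M_{ik}\langle a_{kl}^*f_j,a_{ij}^*f_l\rangle, \tag{7}$$
where the sums run over quadruples $(i,j,k,l)$.

Since $a_{ij}^*E_{\{i,j\}}=0$, we have $\|a_{ij}^*g\|\le\tau\|\Delta_{\{i,j\}}g\|$. Put $x_{jl}^2=\sum_i\|a_{ij}^*f_l\|^2$. By (4), $\sum_{j,l}x_{jl}^2\le2\tau^2p$.

Extend the right side of (7) to all quadruples. For fixed $j,l$, the sum over $i,k$ has modulus at most $x_{lj}x_{jl}$, because $\|M\|=1$. So the extended sum has modulus at most $2\tau^2p$.

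Each added term has modulus at most $\frac12(\|a_{kl}^*f_j\|^2+\|a_{ij}^*f_l\|^2)$. When $\{i,j\}=\{k,l\}$, any three of the indices determine the fourth. So the added terms also contribute at most $2\tau^2p$. This proves (6).

**Step 3: consequences.** We have $\mathbb EB^2=\operatorname{diag}(\sum_jr_{ij})$. For $e=\{i,j\}$ with $i\neq j$,
$$\|PZ_ex\|^2\le2|b_{ij}|^2\big(P_{ii}|x_j|^2+P_{jj}|x_i|^2\big),$$
while for a loop $\|PZ_ex\|^2=|b_{ii}|^2P_{ii}|x_i|^2$. Hence $\mathbb E[BPB]\le2\gamma$.

Apply (6) with $M=1$ and with $M=P$. Since $\ell^*\ell$ is self-adjoint and preserves levels,
$$\|\ell\|_{(p)}^2\le\sigma^2+5\tau^2p,\qquad\|\ell^*\ell-1\|_{(p)}\le\varepsilon+5\tau^2p,\qquad\|P\ell\|_{(p)}^2\le2\gamma+5\tau^2p. \tag{8}$$
The adjoints $\ell^*$ and $\ell^*P$ lower the level, so they obey the same bounds as $\ell$ and $P\ell$.

Regard $\mathbf e_i$ as a constant function, of level $0$. Then $\mathbb E\operatorname{Tr}B^{2q}=\sum_i\|B^q\mathbf e_i\|^2$. By (5) and (8), $\|B\|_{(q)}\le2\sigma+6\tau\sqrt q$. This proves (2).

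For (3), take $p=tq$ and a unit vector $f\in\mathcal H_{\le p-t}$. Expand $PB^tPf$ into words in $\ell,\ell^*,\ell_0$. All intermediate vectors lie in $\mathcal H_{\le p}$.

Words containing $\ell_0$ contribute $O_t(\zeta)$ by (5). In every other word, delete factors $\ell^*\ell$ one at a time. By (8), this costs $O_t(\zeta)$ and leaves $P\ell^a(\ell^*)^bPf$. The last bound in (8) shows that this vector is $O_t(\zeta)$ unless $a=b=0$. The words that reduce to the empty word are the Dyck words, and there are $m_t$ of them.

So $Y=P(B^t-m_t)P$ satisfies $\|Y\|_{(p-t)}\le C_t\zeta$. As $Y$ raises the level by at most $t$, the identity $\mathbb E\operatorname{Tr}Y^{2q}=\sum_i\|Y^q\mathbf e_i\|^2$ gives (3). ∎

Suppose $\tau\sqrt{\log N}\to0$, and choose $q$ with $q/\log N\to\infty$ and $\tau^2q\to0$. Fix $\delta>0$. By Markov's inequality, each of the bounds
$$\|B\|\le(1+\delta)(2\sigma+6\tau\sqrt q),\qquad\|P(B^t-m_t)P\|\le(1+\delta)C_t\zeta\quad(\text{if }\zeta\le1) \tag{9}$$
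fails with probability at most $N(1+\delta)^{-2q}$. Both bounds are therefore overwhelming, uniformly in the law of $B$ and in $P$.

The first bound also shows that two choices of $\tau$ in (L) give matrices $T$ whose difference tends to $0$ in norm w.o.p. We may thus use any admissible $\tau$.

## 3. A deterministic lemma

**Lemma 6.** *Let $B,D,X$ be sequences of Hermitian matrices and $P$ a sequence of orthogonal projections. Suppose that $D=PDP$ and*
$$\|X-B-D\|\to0,\qquad\limsup\|B\|\le2,\qquad\|P(B^t-m_t)P\|\to0\ \text{ for every }t.$$
*Then $\max_j|\max(\lambda_j(X),2)-\rho(\lambda_j(D))|\to0$. Moreover, the expression in Theorem 1(b) tends to $0$ uniformly over the eigenvectors described there.*

*Proof.* Put $Q=1-P$ and $m(z)=\sum_{t\ge0}m_tz^{-t-1}$, so that $1/m=z-m$. On the range of $P$ define
$$\Sigma(z)=PBP+PBQ(z-QBQ)^{-1}QBP,\qquad|z|>\|B\|.$$
Schur's formula gives $P(z-B)^{-1}P=(z-\Sigma(z))^{-1}$ on that range.

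Fix $\delta>0$. By the Neumann series, $P(z-B)^{-1}P-m(z)P\to0$ uniformly on the circle $|z|=2+\delta/2$. Inverting, we get $\Sigma-m\to0$ uniformly on this circle. The function $\Sigma-m$ is analytic outside the circle, including at infinity. The maximum principle and Cauchy's estimate yield
$$\omega:=\sup_{z\ge2+\delta}\big(\|\Sigma(z)-m(z)\|+\|\Sigma'(z)-m'(z)\|\big)\to0 .$$
If $z=\rho(\theta)$ with $\theta>1$, then $z-m(z)=\theta$ and $m'(z)=-1/(\theta^2-1)$.

Let $z\ge2+\delta$ and let $N$ be large. The $Q$-block of $B+D-z$ is negative definite. Hence $B+D-z$ has as many positive eigenvalues as its Schur complement $D+\Sigma(z)-z$, which is within $\omega$ of $D-\theta$. It follows that
$$\lambda_j(D)>\theta+\omega\ \Longrightarrow\ \lambda_j(B+D)>z\ \Longrightarrow\ \lambda_j(D)>\theta-\omega .$$
The map $\rho$ is nondecreasing and $1$-Lipschitz. So for all $j$,
$$|\max(\lambda_j(B+D),2)-\rho(\lambda_j(D))|\le\delta+\omega .$$
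Since $\delta$ is arbitrary, Weyl's inequality gives the first claim.

Now let $Xx=zx$ with $\|x\|=1$ and $z=\rho(\theta)\ge2+\delta$. Then $(B+D-z)x=o(1)$, with all errors uniform in $x$ and $z$. The $Q$-component gives
$$Qx=(z-QBQ)^{-1}QBPx+o(1).$$
Substituting into the $P$-component gives $(D-\theta)Px=o(1)$. Also
$$1-\|Px\|^2=\|Qx\|^2=-\langle Px,\Sigma'(z)Px\rangle+o(1)=\frac{\|Px\|^2}{\theta^2-1}+o(1).$$
Thus $\|Px\|^2=1-\theta^{-2}+o(1)$. Finally, $DQ=0$. ∎

## 4. Proofs of Theorems 1 and 2

If $\xi_k\in[0,\tau^2]$ are independent, then $\mathbb Ee^{\xi_k/\tau^2}\le\exp(2\mathbb E\xi_k/\tau^2)$. Hence
$$\mathbb P\Big(\sum_k\xi_k>2\sum_k\mathbb E\xi_k+\delta\Big)\le e^{-\delta/\tau^2}. \tag{10}$$
When $\tau^2\log N\to0$, the right side is smaller than every power of $N$.

We also use the following consequence of a diagonal argument. If countably many sequences tend to $0$ w.o.p., there are overwhelming events on which each of them tends to $0$ uniformly.

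### Proof of Theorem 1

**Step 1: conditioning.** Let $\eta_{ij}=\mathbb E[|h_{ij}|^2;|h_{ij}|>\tau]$ and $\chi_{ij}=\mathbf 1_{\{|h_{ij}|\le\tau\}}$. Note that $\tau^2\mathbb P(\chi_{ij}=0)\le\eta_{ij}$.

Let $c_{ij}$ and $v_{ij}$ be the mean and variance of $h_{ij}$ given $\chi_{ij}=1$. Set both to zero if this event is null. Conditioning on this event cannot increase the second moment, so
$$|c_{ij}|\le\tau,\qquad v_{ij}\le\min(s_{ij},\tau^2).$$
Since $h_{ij}$ is centered, $\mathbb EH^>_{ij}=-c_{ij}\mathbb E\chi_{ij}$. Therefore
$$H=B+T+Y,\qquad b_{ij}=(h_{ij}-c_{ij})\chi_{ij},\qquad Y_{ij}=c_{ij}(\chi_{ij}-\mathbb E\chi_{ij}).$$
The entries of $Y$ are independent, centered and bounded by $\tau$, with variances at most $\eta_{ij}$. By (9), $\|Y\|\to0$ w.o.p.

Let $\mathcal F$ be the $\sigma$-field generated by $H^>$. The matrices $T$ and $Y$ are $\mathcal F$-measurable. Given $\mathcal F$, the entries of $B$ are independent, centered and bounded by $2\tau$, with variances $r_{ij}=v_{ij}\chi_{ij}$.

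By orthogonality, $s_{ij}-\mathbb Er_{ij}=\mathbb E|T_{ij}+Y_{ij}|^2\le4\eta_{ij}$. Also $0\le v_{ij}-r_{ij}\le\tau^2$ and $\mathbb E(v_{ij}-r_{ij})\le\eta_{ij}$. Thus $\sum_jv_{ij}\to1$ uniformly in $i$. Applying (10) to $\sum_j(v_{ij}-r_{ij})$ gives
$$\max_i\Big|\sum_jr_{ij}-1\Big|\to0\quad\text{w.o.p.} \tag{11}$$

**Step 2: adding $T$ preserves (A).** We claim that
$$\max_i\sum_jv_{ij}\,\varphi(D)_{jj}\to0\quad\text{w.o.p.} \tag{12}$$
Fix $i$ and put $\Gamma=\operatorname{diag}(v_{i1},\dots,v_{iN})$. Then $\|\Gamma\|\le\tau^2$, and $\operatorname{Tr}\Gamma\le2$ for large $N$.

For Hermitian $M$ let $G_M=(M-\sqrt{-1})^{-1}$, so that $\|G_M\|\le1$ and $\varphi(M)=1-\operatorname{Im}G_M$. Put $U=G_A\Gamma^{1/2}$ and
$$J=\Gamma^{1/2}(G_A-G_D)\Gamma^{1/2}=\Gamma^{1/2}G_D\,TU .$$
Then $\|J\|\le2\tau^2$ and
$$\operatorname{Tr}\Gamma\varphi(D)=\operatorname{Tr}\Gamma\varphi(A)+\operatorname{Im}\operatorname{Tr}J .$$
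The first term on the right tends to $0$ uniformly in $i$, by (A).

Let $L$ be either the upper triangular part of $T$, diagonal included, or its strictly lower triangular part. Since $U$ is deterministic, the rows $y_k$ of $LU$ are independent, and
$$\sum_k\mathbb E\|y_k\|^2\le\eta\|U\|_{\rm HS}^2\le2\eta .$$
Fix $\delta>0$. By (10), the event $\sum_k\min(\|y_k\|^2,\tau^2)\le\delta$ is overwhelming, uniformly in $i$. On this event, at most $\delta/\tau^2$ rows have norm above $\tau$. The other rows have total squared norm at most $\delta$.

Combining the two triangular parts, we obtain
$$TU=R_1+R_2,\qquad\operatorname{rank}R_1\le2\delta/\tau^2,\qquad\|R_2\|_{\rm HS}\le2\sqrt\delta .$$
Let $\Pi$ project onto the range of $\Gamma^{1/2}G_DR_1$. Then
$$|\operatorname{Tr}J|\le|\operatorname{Tr}\Pi J|+|\operatorname{Tr}(1-\Pi)\Gamma^{1/2}G_DR_2|\le\frac{2\delta}{\tau^2}\cdot2\tau^2+\sqrt2\cdot2\sqrt\delta .$$
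As $\delta$ is arbitrary, a union bound over $i$ proves (12).

**Step 3: conclusion.** Choose deterministic $\delta_N\to0$ in $(0,1]$ so slowly that the quantities in (11) and (12) are at most $\delta_N^3$ on an overwhelming $\mathcal F$-measurable event. Let $P$ be the spectral projection of $D$ for $\{|x|>\delta_N\}$. It is $\mathcal F$-measurable, and
$$\|D-PDP\|\le\delta_N,\qquad P\le2\delta_N^{-2}\varphi(D).$$
On that event, $\sum_jr_{ij}P_{jj}\le2\delta_N$ for all $i$. Summing over $i$ and using (11) gives $\operatorname{rank}P=o(N)$.

Apply (9) conditionally on $\mathcal F$, with $2\tau$ in place of $\tau$. Use it for $P$ and for each projection $\mathbf e_i\mathbf e_i^*$; the latter have $\gamma\le\tau^2$. For every $t$, the quantities
$$(\|B\|-2)_+,\qquad\|P(B^t-m_t)P\|,\qquad\max_i|(B^t)_{ii}-m_t|$$
tend to $0$ w.o.p.

Choose overwhelming events on which all these convergences, and $\|Y\|\to0$, are uniform. Along any sequence of outcomes in these events, Lemma 6 applies with $PDP$ in place of $D$. This proves (b). It also proves (a) with $\max(\lambda_j(X),2)$ in place of $\lambda_j(X)$.

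Along the same sequence $N^{-1}\operatorname{Tr}B^t\to m_t$, so the spectral measure of $B$ tends to the semicircle law. By interlacing,
$$\lambda_{k_N}(X)\ge\lambda_{k_N+\operatorname{rank}P}(B)-o(1)\ge2-o(1).$$
This completes the proof of (a). ∎

### Proof of Theorem 2

Condition (A) holds because $\max s_{ij}\le\tau^2+\eta\to0$. Let $\Pi$ project onto the range of $A$. Since $\mathbb ET^2\le\eta$,
$$\mathbb E\|T\Pi\|_{\rm HS}^2\le\eta\operatorname{rank}A\to0 .$$
So $T'=(1-\Pi)T(1-\Pi)$ satisfies $\|T-T'\|\to0$ in probability. The nonzero eigenvalues of $A+T'$ are those of $A$ together with those of $T'$. Theorem 1 and Weyl's inequality give the first assertion.

That assertion, applied to $X$ and $-X$, shows that 3 implies 1. Statements 2 and 3 are equivalent because $\|H\|-\rho(\|T\|)\to0$.

Finally, assume 1, and let $k$ be the number of eigenvalues of $A$ above $1$. Then $\rho(\theta_{k+1})\to2$ in probability. But $\theta_{k+1}\ge\min(\lambda_k(A),\lambda_1(T))$, where $\lambda_0=\infty$, and $\lambda_k(A)>1$ is fixed. Hence $\lambda_1(T)\le1+o_{\mathbb P}(1)$. The same argument applies to $-T$, which gives 3. ∎

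## 5. The norm of $T$: proof of Theorem 3

**Lemma 7.** *Consider the profile model with uniformly integrable $|W_{ij}|^2$. Fix $0<\alpha<2$ and $a>0$. Let $\psi:[t_0,\infty)\to(0,\infty)$ be nondecreasing, with $\psi(t)/t^\alpha$ nonincreasing. Suppose that*
$$F(t)=o\big(t^{-2}e^{-\psi(t)}\big),\qquad\psi(a/\sigma_*)\ge\log N\ \text{ for large }N.$$
*Take $\tau=(\log N)^{-\beta}$ with $1/2<\beta<1/\alpha$. Then (V) and (L) hold, and $\mathbb P(\max|h_{ij}|>a)\to0$. For fixed $y>x\ge1$,*
$$\mathbb P\big(\|T\|>\kappa_\alpha a\,y^{1/\alpha}\big)\le\mathbb P\big(\max|h_{ij}|>a\big)+o(N^{1-x}). \tag{13}$$
*In particular, $\|T\|\le\kappa_\alpha a+o_{\mathbb P}(1)$.*

*Proof.* We have $\log N\le\psi(a/\sigma_*)\le C\sigma_*^{-\alpha}$. So $\tau/\sigma_*\to\infty$, and (V) and (L) hold.

Put $g(u)=(u/a)^\alpha\log N$. For $\tau\le u\le a$, the monotonicity assumptions give $\psi(u/\sigma_{ij})\ge\psi(u/\sigma_*)\ge g(u)$. Thus, uniformly in $i,j$ and such $u$,
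$$\mathbb P(|h_{ij}|>u)\le o(1)\,\sigma_{ij}^2u^{-2}e^{-g(u)}. \tag{14}$$
Taking $u=a$ and summing gives $\mathbb P(\max|h_{ij}|>a)\to0$.

Since $g(\tau)$ is a constant times a positive power of $\log N$, taking $u=\tau$ gives $\max_i\sum_j\mathbb P(|h_{ij}|>\tau)\to0$. By Cauchy–Schwarz, the absolute row sums of $\mathbb EH^>$ tend to $0$ uniformly. Hence $\|\mathbb EH^>\|\to0$.

Choose $y'\in(x,y)$ and put $c=x/y'<1$. Integrating (14) by parts gives, for large $N$,
$$w_{ij}:=\mathbb E\big[e^{cg(|h_{ij}|)};\ \tau<|h_{ij}|\le a\big]\le\frac{\sigma_{ij}^2\,e^{-(1-c)g(\tau)}}{(1-c)\tau^2}.$$
Therefore $w:=\max_i\sum_jw_{ij}\to0$.

Let $\mathcal C$ be a connected set of $k$ edges on $\{1,\dots,N\}$, loops allowed. It is the image of a rooted plane tree with $k$ edges under a vertex labelling that is bijective on edges. To see this, take a spanning tree and attach each remaining edge as a new leaf. There are at most $4^k$ rooted plane trees with $k$ edges. Summing over labels from the leaves inward gives
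$$\sum_{|\mathcal C|=k}\prod_{e\in\mathcal C}w_e\le N(4w)^k.$$

Consider the event that some connected $\mathcal C$ has $\tau<|h_e|\le a$ for all $e\in\mathcal C$, and $\sum_{e\in\mathcal C}|h_e|^\alpha>a^\alpha y'$. By independence and Markov's inequality, its probability is at most
$$N^{-cy'}\,N\sum_{k\ge1}(4w)^k=o(N^{1-x}).$$

The matrix $H^>$ is block diagonal over the connected components of its support. Suppose the event above fails and $\max|h_{ij}|\le a$. Then every block has norm at most $\kappa_\alpha a(y')^{1/\alpha}$, by the definition of $\kappa_\alpha$. Together with $\|\mathbb EH^>\|\to0$, this proves (13). ∎

**Proof of Theorem 3(i).** Suppose first that $F(t)=o(t^{-p})$ and $N\sigma_*^{p-2}\le C_0$. For any $a>0$, Lemma 7 applies with $\alpha=1$ and $\psi(t)=(p-2)\log(t/a)+\log C_0$. So $\|T\|\to0$ in probability.

Under (SW$_\alpha$) we have $F(t)\le2e^{-(t/K)^\alpha}$. If $\alpha<2$, Lemma 7 applies with $\psi(t)=(t/2K)^\alpha$ and any $a>0$. Moreover, the event $\max|h_{ij}|\le a$ is overwhelming by a union bound. In (13), take $x$ large and then $a$ small. This gives $\|T\|\to0$ w.o.p.

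For $\alpha=2$ we use a Bernoulli–Gaussian comparison, following a remark of van Handel recorded in [ASTY]. Choose $\tau$ with $\Lambda=\tau/\sigma_*\to\infty$. A standard Gaussian $g$ satisfies $\mathbb P(|g|>s)\ge ce^{-3s^2/4}$ for $s\ge0$. Hence, for all $t\ge0$,
$$\mathbb P\big(|W_{ij}|>\max(t,\Lambda)\big)\le\pi_N\,\mathbb P(K|g|>t),\qquad\pi_N=(2/c)e^{-\Lambda^2/4K^2}\to0 .$$
So $|H^>_{ij}|$ is stochastically dominated by $K\sigma_{ij}\beta_{ij}|g_{ij}|$. Here the $\beta_{ij}=\beta_{ji}$ are Bernoulli$(\pi_N)$ and the $g_{ij}$ are standard Gaussian, all independent for $i\le j$.

The norm of $T$ is at most three times the norm of its upper triangular part. Let $G$ be upper triangular with entries $\sigma_{ij}\beta_{ij}g_{ij}$, and let $q=\log N$. Symmetrization and the contraction principle [LT, Lemma 6.3 and Theorem 4.4] give
$$(\mathbb E\|T\|^q)^{1/q}\le CK(\mathbb E\|G\|^q)^{1/q}.$$

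By [BvH, Theorem 3.1], an $N\times N$ matrix of independent centered Gaussians has expected norm at most $C(\sqrt R+\sigma_*\sqrt{\log N})$, provided its variances are at most $\sigma_*^2$ and have row and column sums at most $R$. Gaussian concentration gives the same bound for the $L^q$ norm.

Apply this conditionally on $\beta$, with $R=\max_i\sum_j\sigma_{ij}^2\beta_{ij}\le1$. By (10), $R\to0$ w.o.p., so $(\mathbb ER^{q/2})^{1/q}\to0$. Thus $(\mathbb E\|T\|^q)^{1/q}\to0$, and Markov's inequality gives $\|T\|\to0$ w.o.p.

The last sentence of (i) follows from Weyl's inequality and the triangle inequality. ∎

**Proof of Theorem 3(ii).** Assume (1). For large $n$ set $\psi_0(\sqrt{d_n})=\log n$, and interpolate linearly. The ratio $\psi_0(t)/t$ is nonincreasing along the nodes and monotone between consecutive nodes. It is therefore nonincreasing.

Fix $\varepsilon>0$ and put $\psi(t)=\psi_0(t/(1+2\varepsilon))$. Suppose $t/(1+2\varepsilon)\in[\sqrt{d_{n-1}},\sqrt{d_n}]$ with $n$ large. Then $t\ge(1+\varepsilon)\sqrt{d_n}$, so
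$$t^2e^{\psi(t)}F(t)\le(1+2\varepsilon)^2\,n\,d_n\,\mathbb P\big(|\xi|>(1+\varepsilon)\sqrt{d_n}\big)\to0 .$$
Lemma 7 thus applies with $\alpha=1$ and $a=1+3\varepsilon$. Since $\varepsilon$ is arbitrary, $\|T\|\le1+o_{\mathbb P}(1)$. Theorem 2 gives (BBP).

Now suppose (1) fails for some $\varepsilon$, and consider a regular graph of degree $(1+o(1))d_N$. Conditions (V) and (L) still hold. The graph has at least $(1/2-o(1))Nd_N$ edges, with independent weights. Along a subsequence, with probability bounded below, some entry satisfies $|h_{ij}|>1+\varepsilon/2$. Since $|\mathbb EH^>_{ij}|\le\sigma_*$, on this event $\|T\|\ge1+\varepsilon/2-\sigma_*$. By Theorem 2, (BBP) fails. ∎

**Proof of Theorem 3(iii).** Suppose $b<\infty$. Given $a>b$, choose $K'>K$ with $K'b<Ka$. Lemma 7 applies with $\psi(t)=(t/K')^\alpha$. Hence $\|T\|\le\kappa_\alpha b+o_{\mathbb P}(1)$, and Theorem 2 gives the first claim.

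For optimality, split the coordinates into blocks of sizes $(1+o(1))(K/b)^2(\log N)^{2/\alpha}$. Take the profile that is constant on each block and zero between blocks. By symmetry of the entries, $T=H^>$.

Given $\varepsilon>0$, choose a symmetric $k\times k$ matrix $Y$ with positive entries such that
$$c:=\sum_{i\le j}(y_{ij}/b)^\alpha<1,\qquad\|Y\|>\kappa_\alpha b-\varepsilon .$$
The $k\times k$ corner of a given block of $H$ exceeds $Y$ entrywise with probability $N^{-c+o(1)}$. There are $N^{1-o(1)}$ independent blocks, so with probability tending to one some block has this property. Testing on the Perron vector of $Y$ then gives $\|T\|\ge\|Y\|$.

Thus $\|T\|\to\kappa_\alpha b$ in probability. Theorem 1 gives $\|H\|\to\rho(\kappa_\alpha b)$. ∎

## 6. Proof of Proposition 4

Here $T=0$, so sufficiency follows from Theorem 1.

Suppose (A) fails. Along a subsequence, there are indices $i=i_N$ with $c_N:=\sum_js_{ij}P_{jj}\ge c>0$. Use the notation of Section 2 with $B=H$. The function $u=c_N^{-1/2}PH\mathbf e_i$ is a unit vector of level $1$. It satisfies $Pu=u$ and $\langle u,\ell\mathbf e_i\rangle=\sqrt{c_N}$.

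Write $\rho=\rho(\theta)$ and $s=\sqrt c/\rho$. Fix $n$ with $\theta^{-2n-1}<c/\rho$, and put
$$f=s\,\mathbf e_i+\sum_{k=0}^n\theta^{-k}\ell^ku .$$
The summands have different levels, so $\langle f,Pf\rangle\ge\langle u,Pu\rangle=1$. By (5) and (8),
$$\|f\|^2=s^2+\sum_{k=0}^n\theta^{-2k}+o(1),\qquad\langle f,Hf\rangle=2s\sqrt{c_N}+2\sum_{k=0}^{n-1}\theta^{-2k-1}+o(1).$$
Consequently,
$$\langle f,(X-\rho)f\rangle\ge c/\rho-\theta^{-2n-1}-o(1), \tag{15}$$
and the right side has a positive limit.

The function $\lambda_1(X)$ is convex and $\sqrt2$-Lipschitz in the independent entries. By Talagrand's inequality [Tao, Theorem 2.1.13], it deviates from its median by more than $t$ with probability at most $Ce^{-c't^2/\tau^2}$. So if $\lambda_1(X)\to\rho$ in probability, the convergence holds w.o.p.

Both $\|X\|$ and the pointwise Euclidean norm $|f|$ are bounded by fixed powers of $N$. We would therefore have
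$$\langle f,(X-\rho)f\rangle\le\mathbb E\big[(\lambda_1(X)-\rho)|f|^2\big]\le o(1),$$
which contradicts (15). ∎
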